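\documentclass[a4paper,10pt]{amsart}
\usepackage[top=0.8in, bottom=0.8in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\db}{\overline{\partial}}
\newcommand{\MDT}{\mathcal{M}^{DT_{4}}_{c}}
\newcommand{\B}{\mathcal{B}^{*}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short construction of $DT_{4}$ virtual cycles]{A short construction of $DT_{4}$ virtual cycles for stable bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
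Cao and Leung attached a deformation invariant integral homology class to the Donaldson-Thomas equations on a Calabi-Yau 4-fold, assuming that all semi-stable sheaves with the given Chern character are slope-stable bundles. We give a short proof of their theorem. Compactness is proved for a whole family at once, from one compact set of sheaves on projective space. The virtual cycle is then a regular fiber of a proper map between finite dimensional manifolds. The proof uses no comparison of Kuranishi models, no theory of Euler classes of Banach bundles and no derived geometry.
\end{abstract}

\maketitle
\tableofcontents

\noindent\textbf{Notations and conventions}. A Calabi-Yau 4-fold is a connected polarized projective 4-fold $(X,\mathcal{O}_{X}(1))$ with a Ricci-flat K\"ahler form $\omega\in c_{1}(\mathcal{O}_{X}(1))$ and a holomorphic four-form $\Omega$, normalized by $\Omega\wedge\overline{\Omega}=dvol$. Contraction with $\omega$ is written $\Lambda$. A continuous family $X_{t}$ consists of such structures $(J_{t},\omega_{t},\Omega_{t})$ on one smooth manifold, continuous in $t\in[0,1]$ for the $C^{\infty}$ topology. The class $[\omega_{t}]$ is integral, hence constant.

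We fix a Hermitian bundle $(E,h)$ with Chern character $c$, and a large integer $k$. Gauge equivalence classes of irreducible unitary $L^{2}_{k}$ connections on $E$ form a metrizable Hilbert manifold $\B$, modelled near $[A]$ on $\ker d_{A}^{*}\subset\Omega^{1}(\mathfrak{g}_{E})_{k}$ (see \cite[Section 4.2]{dk}). We abbreviate $\Omega^{0,q}(X,\End E)$ to $\Omega^{0,q}$, and subscripts denote Sobolev completions.

The implicit function theorem is used with a parameter $p$ in a metric space: if $\Phi(p,x)$ is smooth in $x$, if $\Phi$ and $d_{x}\Phi$ are jointly continuous, and if $d_{x}\Phi$ is onto at a zero, then the nearby zeros form a continuous graph over (parameters)$\,\times\ker d_{x}\Phi$, smooth for each $p$.

\section{Introduction}
On a Calabi-Yau 4-fold, $\Omega$ splits $(0,2)$-forms into self-dual and anti-self-dual parts. Donaldson and Thomas \cite{dt} used this to write down the $DT_{4}$ equations
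\begin{equation}\label{dt4}
\pi_{+}F_{A}^{0,2}=0,\qquad \Lambda F_{A}\in\ii\,\R\cdot\mathrm{id}_{E}.
\end{equation}
The constant in the second equation is determined by $c$ and $[\omega]$. As in \cite{cl}, $\MDT\subset\B$ is the space of irreducible solutions. Cao and Leung constructed its virtual cycle under the assumption
\begin{equation}\label{H}
\overline{\mathcal{M}}_{c}=\mathcal{M}_{c}^{bdl}\neq\emptyset. \tag{H}
\end{equation}
This says that Gieseker semi-stable sheaves with Chern character $c$ exist, and that all of them are slope-stable bundles. Our purpose is to give a short and complete proof of their result.

\begin{theorem}[{\cite[Theorem 5.7]{cl}; Theorem \ref{main} below}]\label{intro}
Given (H) and an orientation, $\MDT$ is compact and has a virtual fundamental class
\[ [\MDT]^{vir}\in H_{r}(\B,\Z),\qquad r=2-\chi(E,E). \]
In an oriented continuous family $X_{t}$ whose members all satisfy (H), this class does not depend on $t$.
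\end{theorem}

\noindent\textbf{Compactness}. A solution on any $X_{t}$ is a stable bundle, and we regard it as a stable sheaf on projective space. Such sheaves are represented in a single compact set of semi-stable quotients, so a sequence of solutions has an algebraic limit. By (H) the limit is a stable bundle, and the implicit function theorem then makes the connections converge. Letting $t$ vary costs almost nothing in this argument.

\medskip
\noindent\textbf{Orientation}. An orientation means an orientation of the determinant line bundle $\mathcal{L}$ of the linearized equations over $\MDT$; in a family it is continuous in $t$ as well. The orientation data of \cite{cl} provide one, and we need nothing else from them.

\medskip
\noindent\textbf{Transversality}. We perturb (\ref{dt4}) by finitely many parameters $v$. The perturbed solutions near $\MDT$ form a finite dimensional manifold which is proper over the space of pairs $(t,v)$. The virtual cycle is a regular fiber, and its invariance is the cobordism between regular fibers.

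\medskip
\noindent\textbf{Comparisons with earlier work}. The plan of combining Lewis's Chern-Weil argument \cite{lewis} with a Fredholm section is due to Cao and Leung. They obtain compactness from the Gieseker moduli space, using the Kobayashi-Hitchin correspondence as an identification of moduli spaces and a comparison of Kuranishi models \cite[Section 3]{cl}. They obtain the cycle from Brussee's localized Euler class in \v{C}ech homology \cite{brussee}, and treat changes of $\Omega$, $h$ and $J$ in turn.

We use none of these constructions. Besides textbook material we quote two theorems, both about individual sheaves and both already underlying \cite{cl}: the Donaldson-Uhlenbeck-Yau theorem and Simpson's stability criterion (Theorems \ref{duy} and \ref{git}). We also prove that the union of the moduli spaces over $t\in[0,1]$ is compact. A cobordism argument needs this; it is not a formal consequence of compactness for each $t$, and it is not verified in \cite[Lemma 5.6]{cl}.

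Borisov-Joyce \cite{bj}, Oh-Thomas \cite{ot1,ot2} and, in the analytic setting, Karpov \cite{karpov} construct virtual cycles for much more general moduli of sheaves. Their constructions rest on Darboux theorems for shifted symplectic derived spaces \cite{bbj}, and their classes are not defined through the equations (\ref{dt4}). We make no claim about that generality.

Our tools are classical. Vectors of minimal length come from Kempf-Ness \cite{kn}. Convergence in a Quot scheme is compared with convergence of connections, on a fixed manifold and allowing singular limits, by Greb-Sibley-Toma-Wentworth \cite{gstw}. Lemma \ref{hym} is the usual openness and uniqueness argument for Hermitian-Einstein metrics \cite{kob,lt}. Finite dimensional perturbation is a standard device \cite{dk,cms}, and it also underlies \cite{brussee}. The contribution of this paper is the short route through them.

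\medskip
\noindent\textbf{Content of the paper}. Section 2 treats the equations and their linearization, Section 3 compactness, and Section 4 the virtual cycle. The appendix, which is not needed for Theorem \ref{intro}, gives a short proof of the comparison of Kuranishi models in \cite{cl}.

\section{The $*_{4}$ operator and the $DT_{4}$ equations}
The operator $*_{4}$ on $\Omega^{0,2}$ is defined pointwise by $\tr(\beta\wedge *_{4}\gamma)=(\beta,\gamma)\,\overline{\Omega}$. It is an anti-linear isometric involution \cite{dt}, with $*_{4}(\alpha\otimes f)=*_{4}\alpha\otimes f^{*}$ for a scalar form $\alpha$ and an endomorphism $f$. Put $\pi_{+}=\frac{1}{2}(1+*_{4})$ and $\Omega^{0,2}_{+}=\im\pi_{+}$. Integration gives
\begin{equation}\label{pair}
\int_{X}\tr(\beta\wedge\gamma)\wedge\Omega=\langle\beta,*_{4}\gamma\rangle_{L^{2}}.
\end{equation}
A unitary connection is Hermitian-Yang-Mills (HYM) if $F_{A}^{0,2}=0$ and $\Lambda F_{A}$ is a constant scalar. By elliptic regularity it is smooth in a suitable gauge.

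\begin{lemma}[Lewis \cite{lewis}]\label{lewis}
If $\mathcal{M}_{c}^{bdl}\neq\emptyset$, the solutions of (\ref{dt4}) are exactly the HYM connections.
\end{lemma}
\begin{proof}
The class $ch_{2}(E)$ has type $(2,2)$. If $*_{4}F_{A}^{0,2}=-F_{A}^{0,2}$, then (\ref{pair}) gives
\[ \|F_{A}^{0,2}\|^{2}_{L^{2}}=-\int_{X}\tr(F_{A}\wedge F_{A})\wedge\Omega=8\pi^{2}\int_{X}ch_{2}(E)\wedge\Omega=0. \qedhere \]
\end{proof}

\begin{theorem}[Kobayashi, L\"ubke, see \cite{kob}; Donaldson \cite{d}, Uhlenbeck-Yau \cite{uy}]\label{duy}
On a compact K\"ahler manifold, an irreducible HYM connection defines a slope-stable holomorphic bundle. Conversely, a slope-stable bundle has a Hermitian metric whose Chern connection is HYM.
\end{theorem}

The space $\MDT$ is the zero set of the section $s(A)=(\Lambda F_{A},\pi_{+}F_{A}^{0,2})$ of the associated Hilbert bundle $\mathcal{E}\rightarrow\B$ with fiber
\[ \big(\Omega^{0}(\mathfrak{g}_{E})_{k-1}/\ii\,\R\big)\oplus(\Omega^{0,2}_{+})_{k-1}. \]
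Dividing by constants allows any $c_{1}(E)$. It also removes the trivial line $H^{0}(X,\mathfrak{g}_{E})$ from the cokernel in \cite[Lemma 5.2]{cl}, which is necessary for the index to be $r$.

\begin{lemma}\label{fred}
Let $A$ be a smooth irreducible HYM connection, and let $H^{q}\subset\Omega^{0,q}$ be the harmonic space of $\db=\db_{A}$.

(1) $*_{4}$ preserves $H^{2}$ and exchanges the subspaces $\im\db$ and $\im\db^{*}$ of $\Omega^{0,2}$.

(2) $ds$ is Fredholm at $[A]$, with kernel $H^{1}$, cokernel $H^{2}_{+}=\pi_{+}H^{2}$ and index $r=2-\chi(E,E)$.
\end{lemma}
\begin{proof}
(1) By (\ref{pair}) and Stokes' theorem, $\langle\db\alpha,*_{4}\gamma\rangle=\int\tr(\alpha\wedge\db\gamma)\wedge\Omega$. So $*_{4}$ exchanges $\ker\db$ and $\ker\db^{*}$. It therefore preserves their intersection and exchanges their orthogonal complements.

(2) Identify $a\in\Omega^{1}(\mathfrak{g}_{E})$ with $\alpha=a^{0,1}$. The K\"ahler identities give $d_{A}^{*}a-\ii\,\Lambda d_{A}a=2\db^{*}\alpha$, and the two terms on the left are the skew-Hermitian and Hermitian parts. Hence $d_{A}^{*}\oplus ds$ is identified with
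\[ \db^{*}\oplus\pi_{+}\db:\ \Omega^{0,1}_{k}\longrightarrow(\Omega^{0,0}_{k-1}/\mathbb{C})\oplus(\Omega^{0,2}_{+})_{k-1}. \]
Write $\Omega^{0,1}=H^{1}\oplus\im\db\oplus\im\db^{*}$. The operator kills $H^{1}$. It maps the second summand isomorphically onto $\Omega^{0,0}/\mathbb{C}$, since a stable bundle has $H^{0}=\mathbb{C}$. By (1), it maps the third isomorphically onto $\{\beta+*_{4}\beta:\beta\in\im\db\}$, the orthogonal complement of $H^{2}_{+}$ in $\Omega^{0,2}_{+}$. In particular $d_{A}^{*}$ is onto modulo constants, so $ds$ on $\ker d_{A}^{*}$ has the stated kernel and cokernel. As $*_{4}$ is anti-linear, $\dim_{\R}H^{2}_{+}=\dim_{\mathbb{C}}H^{2}$. The index is $2\dim_{\mathbb{C}}H^{1}-\dim_{\mathbb{C}}H^{2}$, which is $2-\chi(E,E)$ by Serre duality.
\end{proof}
Thus $\mathcal{L}=\det(ds)$ has fiber $\det_{\R}H^{1}\otimes(\det_{\R}H^{2}_{+})^{*}$, as in \cite{cl}.

\section{The compactness of $DT_{4}$ moduli spaces in families}

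\subsection{A compact set of sheaves}
\begin{theorem}[{Simpson \cite[Section 1]{simpson}; see \cite[Theorem 4.3.3]{hl}}]\label{git}
Fix $\PP^{N}$ and a Hilbert polynomial $P$. There are integers $n,p$, a closed $SL(p)$-invariant subscheme $\overline{R}\subset Quot_{\PP^{N}}(\mathcal{O}(-n)^{p},P)$ and an equivariant closed embedding of $\overline{R}$ in the space of lines of a representation $W$, such that:

(1) if $[w]\in\overline{R}$ and $0\notin\overline{SL(p)w}$, the quotient sheaf at $[w]$ is Gieseker semi-stable;

(2) each Gieseker stable sheaf with Hilbert polynomial $P$ is the quotient at some $[w]\in\overline{R}$ with $SL(p)w$ closed in $W$.
\end{theorem}

\begin{lemma}\label{K}
There is a compact set $K\subset Quot_{\PP^{N}}(\mathcal{O}(-n)^{p},P)$ of semi-stable quotients in which every stable sheaf with Hilbert polynomial $P$ occurs.
\end{lemma}
\begin{proof}
Choose a norm on $W$ and put $K=\{[w]\in\overline{R}:|gw|\geq|w|\text{ for all }g\in SL(p)\}$. This is closed in $\overline{R}$. The orbit of such a $w$ stays away from $0$, and every closed orbit contains a vector of minimal length.
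\end{proof}

\subsection{From sheaves to connections}
Let $t_{i}\rightarrow t_{\infty}$ in a continuous family, and write $X_{i}=X_{t_{i}}$ for $i\leq\infty$.

\begin{lemma}\label{pull}
Let $\mathcal{Y}$ be a closed subscheme of a projective manifold, and let $\psi_{i}:X_{i}\rightarrow\mathcal{Y}$ be holomorphic maps converging to $\psi_{\infty}$ in $C^{\infty}$, as maps into that manifold. Let $V$ be a holomorphic bundle on a neighbourhood of $\psi_{\infty}(X)$ in $\mathcal{Y}$. For large $i$ there are smooth isomorphisms $\psi_{\infty}^{*}V\cong\psi_{i}^{*}V$ under which the $\db$-operators converge in $C^{\infty}$.
\end{lemma}
\begin{proof}
Choose a finite open cover $\{U_{a}\}$ of $X$ with $V$ trivialized near each $\psi_{\infty}(\overline{U}_{a})$, and a subordinate partition of unity $\rho_{a}$. The transition matrices $g_{ab}$ extend locally to holomorphic functions on the ambient manifold, so $g_{ab}^{i}=g_{ab}\circ\psi_{i}\rightarrow g_{ab}^{\infty}$ in $C^{\infty}$. The matrices $\theta_{a}^{i}=\sum_{b}\rho_{b}\,g_{ab}^{i}g_{ba}^{\infty}$ define a bundle map $\psi_{\infty}^{*}V\rightarrow\psi_{i}^{*}V$, and they tend to the identity in $C^{\infty}$. So this map is invertible for large $i$, and $(\theta_{a}^{i})^{-1}\circ\db_{J_{i}}\circ\theta_{a}^{i}\rightarrow\db_{J_{\infty}}$.
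\end{proof}

\begin{lemma}\label{hym}
Let $\db_{i}$ be holomorphic structures over $X_{i}$ on a smooth bundle $G$, converging in $C^{\infty}$ to a slope-stable structure $\db_{\infty}$. For $i<\infty$, let $A_{i}$ be irreducible HYM connections on $E$ over $X_{i}$ with $(E,\db_{A_{i}})\cong(G,\db_{i})$. Then $[A_{i}]$ converges in $\B$ to the class of a HYM connection over $X_{\infty}$.
\end{lemma}
\begin{proof}
By Theorem \ref{duy}, give $G$ a metric for which the Chern connection $B$ of $\db_{\infty}$ is HYM. It is irreducible because stable bundles are simple. Let $\mathcal{H}_{j}$ be the space of $L^{2}_{j}$ Hermitian endomorphisms of $G$ modulo real constants. For $u\in\mathcal{H}_{k+1}$, let $B_{i}(u)$ be the Chern connection of $e^{u}\circ\db_{i}\circ e^{-u}$, and put
\[ \Phi(i,u)=\ii\,\Lambda_{\omega_{i}}F_{B_{i}(u)}\in\mathcal{H}_{k-1}. \]
Both $\Phi$ and $d_{u}\Phi$ are continuous on $(\mathbb{N}\cup\{\infty\})\times\mathcal{H}_{k+1}$, and $\Phi(\infty,0)=0$. The derivative there is
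\[ u\longmapsto\ii\,\Lambda d_{B}(\partial_{B}u-\db_{B}u)=d_{B}^{*}d_{B}u, \]
which is invertible as $B$ is irreducible. The implicit function theorem gives $u_{i}\rightarrow0$ such that $B_{i}=B_{i}(u_{i})$ is HYM over $X_{i}$. Then $B_{i}\rightarrow B$ in $L^{2}_{k}$.

There is a holomorphic isomorphism $f:(G,B_{i})\rightarrow(E,A_{i})$. The two HYM constants agree, so the connection on $\mathrm{Hom}(G,E)$ has $\partial^{*}\partial-\db^{*}\db=\ii\,\Lambda F=0$ on sections. Hence $f$ is parallel. Then $ff^{*}$ is a constant scalar, and a multiple of $f$ is unitary. After fixing one unitary identification $G\cong E$, we get $[A_{i}]=[B_{i}]\rightarrow[B]$.
\end{proof}

\begin{proposition}\label{cpt}
If each member of a continuous family satisfies (H), then $\bigcup_{t}\{t\}\times\MDT(X_{t})$ is a compact subset of $[0,1]\times\B$.
\end{proposition}
\begin{proof}
Take a sequence $(t_{i},[A_{i}])$ in this set. We pass to subsequences freely, and assume $t_{i}\rightarrow t_{\infty}$. By Lemma \ref{lewis} and Theorem \ref{duy}, $A_{i}$ is HYM and $E_{i}=(E,\db_{A_{i}})$ is slope-stable.

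\emph{Step 1: the embeddings.} Give $L=\mathcal{O}_{X_{\infty}}(1)$ a Chern connection $\nabla$ of curvature $-2\pi\ii\,\omega_{\infty}$, and choose $m$ with $L^{m}$ very ample. By Hodge theory $\omega_{i}-\omega_{\infty}=d\eta_{i}$ with $\eta_{i}\rightarrow0$ in $C^{\infty}$. The connection $\nabla-2\pi\ii\,\eta_{i}$ defines a positive holomorphic line bundle $L_{i}$ on $X_{i}$. By Kodaira vanishing and Riemann-Roch, $h^{0}(L_{i}^{m})=N+1$ is the same for all $i\leq\infty$. By uniform elliptic estimates, $L^{2}$-orthonormal bases of $H^{0}(L_{i}^{m})$ subconverge in $C^{\infty}$. The limit consists of $N+1$ orthonormal holomorphic sections of $L^{m}$, so it is a basis. For large $i$ we thus get holomorphic embeddings $\phi_{i}:X_{i}\rightarrow\PP^{N}$, converging in $C^{\infty}$ to an embedding $\phi_{\infty}$.

\emph{Step 2: the limit sheaf.} By Riemann-Roch, the subvarieties $\phi_{i}(X)$, $i\leq\infty$, have a common Hilbert polynomial $P_{0}$, and the Gieseker stable sheaves $\phi_{i*}E_{i}$ have a common Hilbert polynomial $P$. Let $T$ be the relative Quot scheme over the Hilbert scheme, parametrizing a subscheme $Y\subset\PP^{N}$ with polynomial $P_{0}$ and a quotient of $\mathcal{O}_{Y}(-n)^{p}$ with polynomial $P$. It is projective. It carries a universal subscheme $\mathcal{Y}\subset\PP^{N}\times T$ and a universal quotient $\mathcal{F}$ on $\mathcal{Y}$, both flat over $T$.

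By Lemma \ref{K}, the pair $(\phi_{i}(X),\phi_{i*}E_{i})$ is given by a point $\tau_{i}\in T$ whose image in $Quot_{\PP^{N}}$ lies in $K$. We may assume $\tau_{i}\rightarrow\tau_{\infty}$. Put $\psi_{i}=(\phi_{i},\tau_{i})$ for $i\leq\infty$. As $\mathcal{Y}$ is closed, its fiber $Y_{\infty}$ over $\tau_{\infty}$ contains $\phi_{\infty}(X)$. They have the same Hilbert polynomial, so they are equal. As $K$ is closed, $E_{\infty}=\psi_{\infty}^{*}\mathcal{F}$ is a Gieseker semi-stable sheaf on $X_{\infty}$.

\emph{Step 3: the limit is a stable bundle.} Recall that a $T$-flat sheaf on $\mathcal{Y}$ whose restriction to $Y_{\infty}$ is locally free is itself locally free near $Y_{\infty}$ \cite[Lemma 2.1.7]{hl}. Take an exact sequence
\[ 0\rightarrow V_{4}\rightarrow V_{3}\rightarrow\cdots\rightarrow V_{0}\rightarrow\mathcal{F}\rightarrow0 \]
on $\mathcal{Y}$ with $V_{0},\dots,V_{3}$ locally free. All its terms are $T$-flat, so it stays exact on fibers. Since $Y_{\infty}$ is a smooth 4-fold, $V_{4}$ is locally free on $Y_{\infty}$, hence near it. For large $i$, Lemma \ref{pull} gives
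\[ ch(E_{\infty})=\sum_{j}(-1)^{j}ch(\psi_{\infty}^{*}V_{j})=\sum_{j}(-1)^{j}ch(\psi_{i}^{*}V_{j})=ch(E_{i})=c. \]
By (H) for $X_{\infty}$, the sheaf $E_{\infty}$ is a slope-stable bundle. So $\mathcal{F}$ is locally free near $Y_{\infty}$. Lemma \ref{pull} for $V=\mathcal{F}$, followed by Lemma \ref{hym}, shows that $[A_{i}]$ converges to a point of $\MDT(X_{\infty})$.
\end{proof}

\section{The virtual cycle construction}

\begin{proposition}\label{euler}
Let $s_{t}$, $t\in[0,1]$, be smooth sections of a Hilbert bundle over a metrizable Hilbert manifold $\mathcal{B}$, with $s_{t}(x)$ and its $x$-derivative continuous in $(t,x)$ in local trivializations. Suppose that $Z=\{(t,x):s_{t}(x)=0\}$ is compact, that $ds_{t}$ is Fredholm of index $r$ along $Z$, and that $\det(ds_{t})$ is oriented over $Z$. Then each $s_{t}$, with its orientation, determines a class $e(s_{t})\in H_{r}(\mathcal{B},\Z)$, represented by the zeros near $s_{t}^{-1}(0)$ of a small transverse perturbation. This class is independent of $t$.
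\end{proposition}
\begin{proof}
\emph{Construction.} Using cut-off functions and the compactness of $Z$, choose smooth sections $\sigma_{v}$, linear in $v\in\R^{m}$, whose values span $\coker ds_{t}$ at each point of $Z$. Put
\[ \mathcal{S}=\{(t,x,v):s_{t}(x)=\sigma_{v}(x)\}. \]
Near $Z\times\{0\}$, the operators $D=d(s_{t}-\sigma_{v})$ are Fredholm and the derivative of the equation in $(x,v)$ is onto. By the implicit function theorem, $\mathcal{S}$ is there locally the product of a $t$-interval and $\R^{r+m}$. The orientation of the line bundle $\det D$ extends from the compact set $Z\times\{0\}$ to a neighbourhood. Let $U$ be a relatively compact open neighbourhood of $Z\times\{0\}$ in $\mathcal{S}$ on which all of this holds.

On the compact set $\overline{U}\setminus U$ we have $v\neq0$, so $|v|\geq\epsilon$ for some $\epsilon>0$. Let $\Delta\subset\R^{m}$ be the open $\epsilon$-ball and $\mathcal{N}=U\cap\{v\in\Delta\}$. Then the projection
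\[ \mathcal{N}\longrightarrow[0,1]\times\Delta \]
is proper. Denote its fibers by $Y_{t,v}$. For fixed $t$, the slice $\mathcal{N}_{t}$ is a smooth $(r+m)$-manifold, oriented by the exact sequence $0\rightarrow\ker D\rightarrow T\mathcal{N}_{t}\rightarrow\R^{m}\rightarrow\coker D\rightarrow0$. This sequence also shows that $v$ is a regular value of $\mathcal{N}_{t}\rightarrow\Delta$ exactly when $D$ is onto along $Y_{t,v}$. Such $v$ are dense by Sard's theorem. For them $Y_{t,v}$ is a closed $r$-manifold, oriented by $\det D$, and we set
\[ e(s_{t})=[Y_{t,v}]\in H_{r}(\mathcal{B},\Z). \]

\emph{Independence of choices.} Fix $t$. Two regular values are joined by a path transverse to $\mathcal{N}_{t}\rightarrow\Delta$, and its preimage is a compact oriented cobordism. So $v$ does not matter. Given a second set of choices for $s_{t}$, with sections $\sigma'_{v'}$, make a third with sections $\sigma_{v}+\sigma'_{v'}$. By properness, fibers over small parameters lie in any given neighbourhood of $s_{t}^{-1}(0)\times\{0\}$, and near this set the extended orientations agree. So for small $v$ the first fiber over $v$ is the third fiber over $(v,0)$, with the same operators $D$ and the same orientation. The same holds for $v'$ and $(0,v')$. Hence the three classes agree.

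\emph{Independence of $t$.} Let $v$ be regular for $t_{0}$. The set where $D$ is not onto is closed in $\mathcal{N}$, so by properness $v$ is regular for all $t$ in an interval around $t_{0}$. For $a<b$ in this interval, the implicit function theorem makes $\bigcup_{a\leq t\leq b}Y_{t,v}$ a compact oriented topological manifold with boundary $Y_{b,v}-Y_{a,v}$. It maps to $\mathcal{B}$, so $e(s_{a})=e(s_{b})$. Thus $e(s_{t})$ is locally constant.
\end{proof}

\begin{theorem}\label{main}
Given (H) and an orientation, $\MDT$ is compact and the class
\[ [\MDT]^{vir}:=e(s)\in H_{r}(\B,\Z),\qquad r=2-\chi(E,E), \]
is defined. It is constant in any oriented continuous family whose members satisfy (H).
\end{theorem}
\begin{proof}
A single $X$ is a constant family, so consider a family $X_{t}$. The space $\Omega^{0,2}_{+}$ for $X_{t}$ consists of sections of $\wedge_{t}^{+}\otimes_{\R}\ii\,\mathfrak{g}_{E}$, where $\wedge_{t}^{+}\subset\wedge^{2}T^{*}X\otimes\mathbb{C}$ is the real rank six bundle of self-dual $(0,2)$-forms. Orthogonal projection identifies these bundles for nearby $t$, and composing finitely many projections gives smooth isomorphisms $\wedge_{t}^{+}\cong\wedge_{0}^{+}$, continuous in $t$. They commute with gauge transformations. The sections $s_{t}$ thus become sections of one bundle $\mathcal{E}$. They are quadratic polynomials in $A$, with coefficients continuous in $t$. Their total zero set is compact by Proposition \ref{cpt}, and $ds_{t}$ is Fredholm of index $r$ along it by Lemmas \ref{lewis} and \ref{fred}. Now apply Proposition \ref{euler}.
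\end{proof}

\begin{remark} ${}$\\
1. This is the class of \cite[Definition 5.3]{cl}. By properness, for small $v$ the fiber $Y_{t,v}$ is the whole zero set of $s-\sigma_{v}$ in a fixed neighbourhood of $\MDT$. For small regular $v$, the sections $s-\lambda\sigma_{v}$, $0\leq\lambda\leq1$, form an oriented Fredholm homotopy on that neighbourhood, with compact zero set and transverse end. The localized Euler class is invariant under such homotopies, and for a transverse section it is the class of the zero set \cite[Proposition 14]{brussee}. So it equals $e(s)$.\\
2. No separate argument is needed for $h$ or $\Omega$. Two Hermitian metrics differ by an automorphism of $E$, which transports the whole construction. Two choices of $\Omega$ lie in a family $e^{\ii\theta}\Omega$, to which the theorem applies with the orientation transported along $\theta$.
\end{remark}

\section{Appendix: local Kuranishi models}
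Let $\mathcal{M}^{HYM}\subset\B$ be the real analytic space cut out by the HYM equations; in \cite{cl} it is identified with $\mathcal{M}_{c}^{bdl}$. As in \cite[Section 3]{cl}, the comparison with $\MDT$ comes from the Bianchi identity. One left inverse replaces the auxiliary manifold of pairs and the division lemma used there.

\begin{theorem}[{\cite[Theorems 1.1 and 3.13]{cl}}]
If $\mathcal{M}_{c}^{bdl}\neq\emptyset$, the closed embedding $\mathcal{M}^{HYM}\hookrightarrow\MDT$ is a homeomorphism. Near each point $[A]$ it is isomorphic, including non-reduced structures, to $\kappa^{-1}(0)\hookrightarrow(\pi_{+}\kappa)^{-1}(0)$ for a real analytic germ $\kappa:H^{1}\rightarrow H^{2}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lewis}, the two spaces are the same subset of $\B$. For $a\in\ker d_{A}^{*}$ put $\theta(a)=F^{0,2}_{A+a}$, and let $\mathbb{H}$ be the harmonic projection. By Lemma \ref{fred} and the analytic implicit function theorem, the equations
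\[ \Lambda F_{A+a}\in\ii\,\R,\qquad(1-\mathbb{H})\pi_{+}\theta(a)=0 \]
define a real analytic manifold germ $Q\cong(H^{1},0)$. Inside $Q$, the two spaces are cut out by $\theta$ and by $\pi_{+}\theta$. Put $\kappa=\mathbb{H}\theta|_{Q}$, so that $\pi_{+}\theta=\pi_{+}\kappa$ on $Q$. Consider the real linear operators
\[ L_{a}:\Omega^{0,2}_{k-1}\rightarrow H^{2}\oplus\Omega^{0,2}_{k-1}\oplus\Omega^{0,3}_{k-2},\qquad L_{a}\beta=\big(\mathbb{H}\beta,\ (1-\mathbb{H})\pi_{+}\beta,\ \db_{A+a}\beta\big). \]
The operator $L_{0}$ has a bounded left inverse $R$: the first entry recovers the harmonic part of $\beta$, the third recovers its coexact part, and then the second recovers its exact part by Lemma \ref{fred}(1). On $Q$ the Bianchi identity gives $L_{a}\theta(a)=(\kappa(a),0,0)$. So for small $a\in Q$,
\[ \theta(a)=(RL_{a})^{-1}R\,(\kappa(a),0,0). \]
As $(RL_{a})^{-1}$ is analytic in $a$, the maps $\theta$ and $\kappa$ generate the same ideal on $Q$.
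\end{proof}

\end{document}
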